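\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Cha}{\mathcal{C}}
\newcommand{\Lat}{\mathcal{E}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\foot}{\operatorname{foot}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Faces and Flags in the Order and the \\
Chain Polytopes and in the Chain-Order Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

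\begin{abstract}
We prove the conjecture of Hibi and Li that the chain polytope of a poset has at least as many faces of each dimension as its order polytope, and we determine the cases of equality.
The two polytopes are the extreme members of a family indexed by increment functions $\delta\in\{0,1\}^n$.
We compare neighbouring members by cutting the poset at a given $\delta$-altitude.
This shows that the face numbers are weakly increasing in $\delta$ for every marked poset, as conjectured by Fang, Fourier, Litza and Pegel.
More strongly, the same holds for every flag number and for every coefficient of the $\cc\dd$-index.
\end{abstract}

\tableofcontents

\section*{Introduction}

A finite poset $\Pi$ with $n$ elements gives rise to two polytopes of dimension $n$.
The \emph{order polytope} $\Ord(\Pi)$ consists of the order-preserving maps from $\Pi$ to $[0,1]$.
The \emph{chain polytope} $\Cha(\Pi)$ consists of the nonnegative weights on $\Pi$ for which every chain has total weight at most $1$.
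Stanley \cite{stanley-two} showed that they have the same number of vertices and the same Ehrhart polynomial.

One may then wish to compare their numbers $f_i$ of faces of dimension $i$.
Say that $\Pi$ \emph{contains an $X$} if some element lies above two incomparable elements and below two incomparable elements.
Hibi and Li \cite{hibi-li} proved that the two polytopes are unimodularly equivalent if and only if $\Pi$ contains no $X$.
They conjectured that $f_i(\Ord(\Pi))\leq f_i(\Cha(\Pi))$ for all $i$, and that equality in a single dimension forces unimodular equivalence.
The second part has to be read with $2\leq i\leq n-1$, because the numbers of edges always agree \cite{hlss}.

The case of facets is in \cite{hibi-li}, and the case $i=2$ is due to Freij-Hollanti, Lundstr\"om and Mori \cite{flm}.
The inequality was proved in all dimensions for maximal ranked posets by Ahmad, Fourier and Joswig \cite{afj}.
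Freij-Hollanti and Lundstr\"om \cite{fl} extended this to the posets built by ordinal sums and disjoint unions from posets without an $X$.
These are the closest earlier results known to us.
In this paper we prove both parts of the conjecture for all posets.

Our setting parallels the work of Chenevi\`ere \cite{cheneviere} on another classical pair, the Dyck and the Tamari lattices.
He places them at opposite corners of a cube of posets, each described by an increment function $\delta$ and a $\delta$-altitude.
He then counts linear intervals throughout the cube, by setting aside the independent moves and by decomposing what remains into data that do not depend on $\delta$.
We adopt this picture of a cube, and his terminology, for faces and flags, although no theorem of \cite{cheneviere} is needed.

The relevant cube of polytopes already exists.
It is the family of marked chain-order polytopes of Fang and Fourier \cite{fang-fourier}, in the general form given by Fang, Fourier, Litza and Pegel \cite{fflp}.
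These authors conjectured that the face numbers increase weakly along the cube.
We show that the faces of two neighbouring members are described by the same two convex functions on the same smaller polytope.
The $\delta$-altitude then shows that these two functions bend independently of each other.
This independence is the only property of the posets that the inequalities require.

\medskip
In \cref{sec:def} we fix the notation for flags, subdivisions and chain-order polytopes.
In \cref{sec:faces} we change one value of $\delta$, prove the independence property, and write the change in each face number as a sum of nonnegative terms.
This settles the two conjectures.
In \cref{sec:flags} we go further and treat the $\cc\dd$-index $\Psi$, which encodes the numbers $f_S$ of flags of faces with prescribed dimensions.
Our results are gathered in the following statement.

\begin{theorem}\label{thm:main}
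Let $P$ be a finite marked poset whose minimal and maximal elements are marked, and let $\delta\leq\delta'$ be two increment functions.
The polytopes $\Ord^\delta$ and $\Ord^{\delta'}$ have the same dimension, and:
\begin{itemize}
\item $f_i(\Ord^\delta)\leq f_i(\Ord^{\delta'})$ for every dimension $i$,
\item $f_S(\Ord^\delta)\leq f_S(\Ord^{\delta'})$ for every set $S$ of dimensions,
\item $\Psi(\Ord^{\delta'})-\Psi(\Ord^\delta)$ has nonnegative coefficients in $\cc$ and $\dd$.
\end{itemize}
In particular, these statements hold for $\Ord(\Pi)$ and $\Cha(\Pi)$.
If $\Pi$ has $n$ elements and contains an $X$, then $f_i(\Ord(\Pi))<f_i(\Cha(\Pi))$ for all $2\leq i\leq n-1$.
\end{theorem}

As an application, we compare the Gelfand--Tsetlin polytopes with the Feigin--Fourier--Littelmann--Vinberg polytopes.

\section{Definitions and first properties}\label{sec:def}

\subsection{Flags and the \texorpdfstring{$\cc\dd$}{cd}-index}

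Let $Q$ be a polytope of dimension $n$.
A \emph{flag} is a chain of nonempty proper faces.
For $S\subseteq\{0,\dots,n-1\}$, let $f_S(Q)$ be the number of flags whose set of dimensions is $S$.
With two noncommuting variables $\bb$ and $\ee$, we put
\[
\Psi(Q)=\sum_S f_S(Q)\,u_0u_1\cdots u_{n-1},
\qquad
u_i=\begin{cases}\bb&\text{if } i\in S,\\ \ee&\text{otherwise.}\end{cases}
\]
This is a polynomial in the algebraically free elements
\[
\cc=\ee+2\bb
\qquad\text{and}\qquad
\dd=\ee\bb+\bb\ee+2\bb^2=\cc\bb+\bb\ee,
\]
and it is called the \emph{$\cc\dd$-index} of $Q$ \cite{bayer-klapper}.
The usual notation is obtained with $\mathbf a=\ee+\bb$.
Inequalities between polynomials in $\cc$ and $\dd$ will be meant coefficient by coefficient.

\begin{remark}\label{rem:cdflags}
Since $\cc$ and $\dd$ have nonnegative coefficients in $\bb$ and $\ee$, the inequality $\Psi(Q)\leq\Psi(Q')$ implies $f_S(Q)\leq f_S(Q')$ for all $S$.
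\end{remark}

\subsection{Convex functions and subdivisions}\label{sec:subdivisions}

Let $B$ be a polytope, regarded inside its affine span.
All convex functions on $B$ will be maxima of finitely many affine functions.
One of these affine functions is \emph{active} at a point if it attains the maximum there.

Given a convex function $\theta$, we consider the polytope
\[
E(\theta)=\{(y,z) : y\in B,\ \theta(y)\leq z\leq T\},
\]
where the constant $T$ exceeds all the functions under consideration.
Its nonempty faces are of three kinds.
The \emph{bottom faces} lie in the graph of $\theta$, and their projections are the \emph{cells} of a polyhedral subdivision $\Sigma_\theta$ of $B$.
Each nonempty face $F$ of $B$ also gives a \emph{top face} $F\times\{T\}$ and a \emph{vertical face} of dimension $\dim F+1$, namely the preimage of $F$.

All our subdivisions will be of the form $\Sigma_\theta$.
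The cells of $\Sigma_0$ are the nonempty faces of $B$, and $\Sigma_{\theta+\eta}$ is the common refinement of $\Sigma_\theta$ and $\Sigma_\eta$.

For $y\in B$, let $V_\theta(y)$ be the direction space of the cell of $\Sigma_\theta$ that contains $y$ in its relative interior.
The space $V_0(y)$ is the common kernel of the linear parts of the inequalities of $B$ that are tight at $y$.
The space $V_\theta(y)$ is the subspace of $V_0(y)$ on which the linear parts of all the functions active at $y$ agree.
We have $V_{\theta+\eta}(y)=V_\theta(y)\cap V_\eta(y)$.

Suppose that $\Sigma$ refines $\Sigma'$.
The \emph{carrier} of a cell $\alpha$ of $\Sigma$ is the smallest cell of $\Sigma'$ that contains it.
We say that $\alpha$ is \emph{full in $\Sigma'$} if it has the same dimension as its carrier.
A cell that is full in $\Sigma_0$ is also full in $\Sigma'$.

\begin{definition}
Two convex functions $\varphi$ and $\gamma$ on $B$ are \emph{independent} if every cell of $\Sigma_{\varphi+\gamma}$ that is full in both $\Sigma_\varphi$ and $\Sigma_\gamma$ is full in $\Sigma_0$.
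\end{definition}

\subsection{Chain-order polytopes and altitudes}

A \emph{marked poset} is a finite poset $P$ with a subset $A$ and an order-preserving map $\lambda\colon A\to\R$.
We always assume that $A$ contains the minimal and the maximal elements.
An \emph{increment function} is a map $\delta\colon P\setminus A\to\{0,1\}$, which we extend by $0$ on $A$.
Points $x\in\R^{P\setminus A}$ are extended to $A$ by $\lambda$, and direction vectors are extended by $0$.
For $I\subseteq P$, we write $x(I)=\sum_{p\in I}x_p$.

A \emph{rise} is a chain $p_0<p_1<\dots<p_k$, with $k\geq0$, such that $\delta(p_0)=0$ and $\delta(p_i)=1$ for $i\geq1$.

\begin{definition}
The \emph{chain-order polytope} $\Ord^\delta=\Ord^\delta(P)\subset\R^{P\setminus A}$ is defined by the following inequalities:
\begin{itemize}
\item $x_p\geq0$ whenever $\delta(p)=1$,
\item $x(I)\leq x_r$ whenever $\delta(r)=0$ and $I$ is a rise lying strictly below $r$.
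\end{itemize}
\end{definition}

This is the polytope of \cite{fflp}.
Only saturated chains are used there, but the other inequalities follow by saturating the chain and adding up the inequalities of its pieces.
For $\delta=0$ and $\delta=1$ we obtain the marked order and marked chain polytopes of Ardila, Bliem and Salazar \cite{abs}.
They are $\Ord(\Pi)$ and $\Cha(\Pi)$ when $P$ consists of $\Pi$, a new minimum marked $0$ and a new maximum marked $1$.

Given $x\in\Ord^\delta$, the \emph{$\delta$-altitude} of $p\in P$ is
\[
\alt(p)=\max\{x(I): I\text{ is a rise ending at }p\},
\]
and we put $\foot(p)=\alt(p)-\delta(p)x_p$.
The map $x\mapsto\alt$ is the inverse of the transfer map of \cite{stanley-two,fflp}.
If $\delta(p)=0$, then $\foot(p)=\alt(p)=x_p$.
If $\delta(p)=1$, then $\foot(p)=\max_{r<p}\alt(r)$, and we think of $p$ as a step going up from $\foot(p)$ to $\alt(p)$.

\begin{remark}\label{rem:tight}
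Let $I=\{p_0<\dots<p_k\}$ be a rise whose inequality $x(I)\leq x_r$ is tight.
Then $\alt(p_i)=x_{p_0}+\dots+x_{p_i}$ for all $i$.
In particular, $\foot(p_i)=\alt(p_{i-1})$ for $i\geq1$, and $\alt(p_k)=x_r$.
\end{remark}

\begin{proof}
Otherwise we could replace $p_0<\dots<p_i$ by a rise ending at $p_i$ with a larger sum, and $x$ would violate the resulting inequality.
\end{proof}

\section{Faces in the chain-order polytopes}\label{sec:faces}

To compare $\delta\leq\delta'$, it is enough to change one value at a time.
We therefore fix an unmarked element $q$ with $\delta(q)=0$, and we let $\delta'$ differ from $\delta$ only by $\delta'(q)=1$.

\subsection{Structure of two neighbouring polytopes}

We write points as $(y,z)$, where $z=x_q$ and $y$ collects the other coordinates.
Let $B=\Ord^\delta(P\setminus\{q\})$.
We define two convex functions on $B$ by
\[
\varphi(y)=\max_I\,y(I)
\qquad\text{and}\qquad
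\gamma(y)=\max_{J,r}\,\bigl(y(J)-y_r\bigr).
\]
Here $I$ runs over the rises strictly below $q$.
The element $r>q$ satisfies $\delta(r)=0$, and $J$ is a possibly empty chain strictly between $q$ and $r$ on which $\delta=1$.
None of $B$, $\varphi$ and $\gamma$ depends on the value of the increment function at $q$.

\begin{lemma}\label{lem:neighbours}
We have $\varphi+\gamma\leq0$ on $B$, and
\begin{align*}
\Ord^\delta&=\{(y,z): y\in B,\ \varphi(y)\leq z\leq-\gamma(y)\},\\
\Ord^{\delta'}&=\{(y,z): y\in B,\ 0\leq z\leq-\varphi(y)-\gamma(y)\}.
\end{align*}
\end{lemma}

\begin{proof}
The first statement holds because $y(I\cup J)\leq y_r$ is an inequality of $B$.
In both polytopes, the inequalities that do not involve $q$ are those of $B$.
The other inequalities of $\Ord^\delta$ are $y(I)\leq z$ and $z+y(J)\leq y_r$.
Those of $\Ord^{\delta'}$ are $z\geq0$ and $y(I)+z+y(J)\leq y_r$.
\end{proof}

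In convex geometry, this passage from $\Ord^\delta$ to $\Ord^{\delta'}$ is known as Blaschke's shaking.
If $\varphi+\gamma$ vanishes identically, then $\varphi$ is affine and both polytopes are affinely isomorphic to $B$.
We exclude this case from now on, so that both have dimension $\dim B+1$.

The next lemma says that, inside a face of $B$, the part below $q$ can be moved while the part above $q$ stays fixed.

\begin{lemma}\label{lem:cut}
Let $y\in B$ satisfy $\varphi(y)+\gamma(y)<0$, and let $v\in V_0(y)$.
There exists $w\in V_0(y)$ such that $w_p=v_p$ for all $p<q$ and $w_p=0$ for all $p>q$.
\end{lemma}

\begin{proof}
Let $t=-\gamma(y)$.
We use the $\delta$-altitudes of the point $(y,t)\in\Ord^\delta$.
An element $p\neq q$ is called \emph{low} if $\alt(p)<t$, \emph{high} if $\foot(p)\geq t$, and \emph{crossing} otherwise.
A crossing element satisfies $\delta(p)=1$ and $y_p>0$.
Every $p<q$ is low, since $\alt(p)\leq\varphi(y)<t$.
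Every $p>q$ is high, since $\foot(p)\geq\alt(q)=t$.

We put $w_p=v_p$ if $p$ is low, and $w_p=0$ if $p$ is high.
Suppose that $p$ is crossing and belongs to a rise $I$ for which an inequality $y(I)\leq y_r$ of $B$ is tight.
We then put $w_p=-v(I_{<p})$, where $I_{<p}$ is the part of $I$ strictly below $p$.
For the other crossing elements we put $w_p=0$.

This does not depend on the choice of $I$.
Indeed, if $I'$ is another choice, then $y(I'_{<p})=\foot(p)=y(I_{<p})$ by Remark~\ref{rem:tight}.
Replacing $I_{<p}$ by $I'_{<p}$ in $I$ thus gives another tight inequality of $B$.
The linear parts of both inequalities vanish on $v$, so $v(I'_{<p})=v(I_{<p})$.

It remains to check that $w\in V_0(y)$.
If $y_p\geq0$ is tight, then $v_p=0$ and $p$ is not crossing, so $w_p=0$.
Now let $y(I)\leq y_r$ be tight, and let $p_0$ be the first element of $I$.
Remark~\ref{rem:tight} leaves three cases.
\begin{itemize}
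\item If $y_r<t$, then $r$ and all elements of $I$ are low, so $w(I)=v(I)=v_r=w_r$.
\item If $y_{p_0}\geq t$, then they are all high, so $w(I)=0=w_r$.
\item If $y_{p_0}<t\leq y_r$, then $I$ has exactly one crossing element $p$.
The elements before $p$ are low, while $r$ and the elements after $p$ are high.
Hence $w(I)=v(I_{<p})+w_p=0=w_r$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:independent}
The functions $\varphi$ and $\gamma$ are independent.
\end{proposition}

\begin{proof}
We first show that $V_0(y)=V_\varphi(y)+V_\gamma(y)$ for all $y\in B$.

Suppose that $\varphi(y)+\gamma(y)<0$, and take $v$ and $w$ as in Lemma~\ref{lem:cut}.
The function $\varphi$ involves only elements below $q$, and $\gamma$ involves only elements above $q$.
Hence $v-w\in V_\varphi(y)$ and $w\in V_\gamma(y)$.

Suppose that $\varphi(y)+\gamma(y)=0$, and fix a pair $(J,r)$ active at $y$.
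For every active $I$, the inequality $y(I\cup J)\leq y_r$ is tight.
For $v\in V_0(y)$, the value $v(I)=v_r-v(J)$ is therefore the same for all active $I$.
This gives $V_\varphi(y)=V_0(y)$.

Finally, let $y$ be in the relative interior of a cell of $\Sigma_{\varphi+\gamma}$ that is full in both $\Sigma_\varphi$ and $\Sigma_\gamma$.
Then $V_\varphi(y)$ and $V_\gamma(y)$ both equal $V_{\varphi+\gamma}(y)$, and so does their sum $V_0(y)$.
\end{proof}

\subsection{Combinatorial description of faces}

We now express the difference between the two polytopes in terms of four subdivisions of $B$.

\begin{proposition}\label{prop:fourterms}
We have
\[
\Psi(\Ord^{\delta'})-\Psi(\Ord^\delta)
=\Psi(E(\varphi+\gamma))-\Psi(E(\varphi))-\Psi(E(\gamma))+\Psi(E(0)).
\]
\end{proposition}

\begin{proof}
The zero set of the nonpositive convex function $\varphi+\gamma$ is a union of faces of $B$.
On each of them $\varphi=-\gamma$ is affine.
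These faces are thus cells of all four subdivisions.
We call them \emph{thin}, and we call all other cells \emph{thick}.

By Lemma~\ref{lem:neighbours}, the nonempty faces of $\Ord^\delta$ are of three kinds.
They are the graphs of $\varphi$ over the cells of $\Sigma_\varphi$, the graphs of $-\gamma$ over the cells of $\Sigma_\gamma$, and the preimages of the thick faces of $B$.
The first two kinds coincide exactly over the thin cells.
A flag cannot contain graphs of both kinds over thick cells.
The same description holds for $\Ord^{\delta'}$, with $\Sigma_0$ and $\Sigma_{\varphi+\gamma}$.

For one of the four subdivisions $\Sigma$, let $N_S(\Sigma)$ be the number of sequences
\[
\alpha_1\subsetneq\dots\subsetneq\alpha_k\subseteq F_1\subsetneq\dots\subsetneq F_l
\qquad(k\geq1,\ l\geq0)
\]
with the following properties.
The $\alpha_i$ are cells of $\Sigma$, the cell $\alpha_k$ is thick, the $F_j$ are proper faces of $B$, and the numbers $\dim\alpha_i$ and $\dim F_j+1$ form the set $S$.
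The $F_j$ are then thick as well, and we get
\begin{align*}
f_S(\Ord^\delta)&=N_S(\Sigma_\varphi)+N_S(\Sigma_\gamma)+N'_S,\\
f_S(\Ord^{\delta'})&=N_S(\Sigma_0)+N_S(\Sigma_{\varphi+\gamma})+N'_S.
\end{align*}
Here $N'_S$ counts the flags made of thin cells and of preimages of thick faces, and it is the same in both lines.

Similarly, $f_S(E(\theta))=N_S(\Sigma_\theta)+N''_S$ for $\theta\in\{0,\varphi,\gamma,\varphi+\gamma\}$.
Here $N''_S$ counts the flags without a thick bottom face, and it does not depend on $\theta$.
The identity follows by subtraction.
\end{proof}

\subsection{Counting of faces}

We write $\Sigma=\Sigma_{\varphi+\gamma}$ in this subsection.
A cell of $\Sigma$ is \emph{mixed} if it is full in neither $\Sigma_\varphi$ nor $\Sigma_\gamma$.
Let $\mu_i$ be the number of mixed cells of dimension $i$.
For an $i$-dimensional cell $\alpha$ of a coarser subdivision, let $k(\alpha)\geq1$ be the number of $i$-cells of $\Sigma$ in $\alpha$.
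For an $i$-face $F$ of $B$, let $k_\varphi(F)$ and $k_\gamma(F)$ be the numbers of $i$-cells of $\Sigma_\varphi$ and of $\Sigma_\gamma$ in $F$.

\begin{proposition}\label{prop:count}
For $0\leq i\leq\dim B$, we have
\[
f_i(\Ord^{\delta'})-f_i(\Ord^\delta)
=\mu_i+\sum_\alpha\bigl(k(\alpha)-1\bigr)
+\sum_F\bigl(k(F)-k_\varphi(F)-k_\gamma(F)+1\bigr).
\]
Here $\alpha$ runs over the $i$-cells of $\Sigma_\varphi$ and of $\Sigma_\gamma$ that are not full in $\Sigma_0$, and $F$ runs over the $i$-faces of $B$.
All the summands are nonnegative.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fourterms}, the left-hand side counts the $i$-cells of $\Sigma$ and $\Sigma_0$ positively, and those of $\Sigma_\varphi$ and $\Sigma_\gamma$ negatively.
By Proposition~\ref{prop:independent}, an $i$-cell of $\Sigma$ is either mixed, or contained in exactly one of the cells $\alpha$, or full in $\Sigma_0$.
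These cases exclude each other, and the formula follows.

Only the sign of the last summands needs an argument.
Fix $F$, and form a bipartite graph with $k_\varphi(F)+k_\gamma(F)$ vertices, the $i$-cells of $\Sigma_\varphi$ and of $\Sigma_\gamma$ in $F$.
Each $i$-cell of $\Sigma$ in $F$ gives an edge between its two carriers.
This graph has $k(F)$ edges and no isolated vertex.
It suffices to show that it is connected.

Take two $i$-cells of $\Sigma$ in $F$ with a common facet $\omega$.
The cell $\omega$ meets the relative interior of $F$, so it is not full in $\Sigma_0$.
If the two cells have different carriers in $\Sigma_\varphi$, then $\omega$ lies in the intersection of these carriers and is full in $\Sigma_\varphi$.
The same is true for $\gamma$.
By independence this cannot happen for both functions, so the two edges share a vertex.
Any two maximal cells of a subdivision of $F$ are joined by a sequence of such adjacencies, and so the graph is connected.
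\end{proof}

\begin{theorem}\label{thm:faces}
For every marked poset, the numbers $f_i(\Ord^\delta)$ are weakly increasing in $\delta$.
If a poset $\Pi$ with $n$ elements contains an $X$, then $f_i(\Ord(\Pi))<f_i(\Cha(\Pi))$ for all $2\leq i\leq n-1$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:count}.

For the second one, let $q$ be the centre of an $X$, and let $\delta$ be equal to $1$ on $\Pi\setminus\{q\}$ and to $0$ at $q$.
Then $\Ord^{\delta'}=\Cha(\Pi)$, and it suffices to find a positive summand in Proposition~\ref{prop:count}.

Here $B=\Cha(\Pi\setminus\{q\})$ coincides with the nonnegative orthant near the origin.
The functions $\varphi$ and $\gamma+1$ are the largest weights of a chain below $q$ and above $q$, respectively.
They are positively homogeneous and involve disjoint sets of coordinates.

Let $Y\subseteq\Pi\setminus\{q\}$ contain the four other elements of the $X$.
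Let $F$ be the face of $B$ where the coordinates outside $Y$ vanish, so that $\dim F=|Y|$.
On the quadrant spanned by two incomparable elements $p,p'<q$, we have $\varphi(y)=\max(y_p,y_{p'})$.
Hence $\varphi$ is not affine on $F$, and neither is $\gamma$.
The domains of linearity of each function are thus separated by walls of codimension $1$, which are cones meeting the open orthant of $\R^Y$.

We can choose separately the coordinates below $q$ and those above $q$.
This gives a small point $y$ in the relative interior of $F$ for which $V_\varphi(y)$ and $V_\gamma(y)$ are two distinct hyperplanes of $\R^Y$.
The cell of $\Sigma$ through $y$ is mixed, of dimension $|Y|-2$.
Since $|Y|$ can be any number from $4$ to $n-1$, we get $\mu_i>0$ for $2\leq i\leq n-3$.

Now take $F=B$.
For the same reason, an interior wall $\alpha$ of $\Sigma_\varphi$ meets the interior of every maximal cell of $\Sigma_\gamma$.
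Thus $k(\alpha)\geq2$, which settles $i=n-2$.
Likewise $k(B)=k_\varphi(B)k_\gamma(B)$.
The summand of $B$ is therefore $(k_\varphi(B)-1)(k_\gamma(B)-1)>0$, which settles $i=n-1$.
\end{proof}

When $\Pi$ contains no $X$, the two polytopes are unimodularly equivalent \cite{hibi-li}.
We thus obtain the second part of the conjecture of Hibi and Li.

\begin{corollary}
If $f_i(\Ord(\Pi))=f_i(\Cha(\Pi))$ for some $2\leq i\leq n-1$, then $\Ord(\Pi)$ and $\Cha(\Pi)$ are unimodularly equivalent.
\end{corollary}

\section{Flags in the chain-order polytopes}\label{sec:flags}

We now show that the right-hand side of Proposition~\ref{prop:fourterms} is nonnegative in $\cc$ and $\dd$ for any two independent functions.
We first recall a recursive decomposition of the $\cc\dd$-index.
We then arrange that the choices made in this recursion are the same for the four subdivisions, so that the results can be compared term by term.

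\subsection{Structure of flags in a polytope}

Let $Q$ be a polytope of dimension $n$, and let $G\neq Q$ be a face of dimension $j$.
We allow $G=\emptyset$, with $j=-1$.
We identify $Q$ with $Q\times\{1\}$, so that affine functions become linear forms.
For a face $H\supseteq G$, the \emph{cone of $H$ along $G$} is the image of the cone spanned by $H$ modulo the linear span of $G$.
It is pointed, and its rays come from the faces of $H$ that cover $G$.

An affine function $\ell$ is \emph{admissible at $G$} if it vanishes on $G$ but does not vanish identically on any face covering $G$.
A face $H\supsetneq G$ is then \emph{upper} if $\ell\geq0$ on $H$, \emph{lower} if $\ell\leq0$ on $H$, and \emph{middle} otherwise.
The \emph{children} of $(G,\ell)$ are the upper faces of dimension $j+1$ and the middle faces of dimension $j+2$.
We put $\tau(H)=\cc$ for the former and $\tau(H)=\dd$ for the latter.

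To a chain of faces $G\subsetneq H_1\subsetneq\dots\subsetneq H_k=Q$ we attach the word $u_{j+1}\cdots u_{n-1}$, where $u_i=\bb$ if some $H_s$ has dimension $i$, and $u_i=\ee$ otherwise.
Let $U$, $L$ and $M$ be the sums of these words over the chains in which $H_1$ is upper, lower and middle, respectively.
We define
\[
\Phi(G,\ell)=\cc\,U+\bb\,M,
\qquad\text{and}\qquad
\Phi(Q,0)=1.
\]
Both $\Phi(G,\ell)$ and the children are determined by the face lattice and by the signs of $\ell$ on the faces covering $G$.
Note that $\Phi(\emptyset,1)=\cc\,\Psi(Q)$.

Choose two affine functions $h$ and $m$ vanishing on $G$, with $h$ positive on $Q\setminus G$.
For a child $H$, let $\ell_H$ be the unique function vanishing on $H$ that belongs to
\begin{equation}\label{eq:rule}
\begin{cases}
\ell+\R h&\text{if }\dim H=j+1,\\
m+\R h+\R\ell&\text{if }\dim H=j+2.
\end{cases}
\end{equation}
In the second case, $h$ is positive on the two rays of the cone of $H$, while $\ell$ has opposite signs on them, so $\ell_H$ is well defined.
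For generic $h$ and $m$, every $\ell_H$ with $H\neq Q$ is admissible at $H$.
Indeed, this only asks that $h$ is not proportional to $\ell$ on finitely many cones of dimension $2$, and that $m$ is not a combination of $h$ and $\ell$ on finitely many cones of dimension $3$.

The following lemma is the sweeping formula of Lee \cite{lee}, which is dual to the shelling argument of Stanley \cite{stanley-cd}.
We give a proof in our notation.

\begin{lemma}\label{lem:sweep}
For generic $h$ and $m$, we have
\begin{equation}\label{eq:sweep}
\Phi(G,\ell)=\sum_{H\text{ child of }(G,\ell)}\tau(H)\,\Phi(H,\ell_H).
\end{equation}
Consequently, $\Phi(G,\ell)$ is a polynomial in $\cc$ and $\dd$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
If $j=n-1$, both sides are $\cc$ when $Q$ is upper and $0$ otherwise.
Assume $j\leq n-2$.
Let $Z$ be the section $\{h=1\}$ of the cone of $Q$ along $G$.
Its nonempty faces correspond to the faces of $Q$ strictly containing $G$.
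A middle face has dimension at least $j+2$, so we can write $M=\ee N$.
For a child $H\neq Q$, let $U_H$, $L_H$ and $M_H$ be the three sums attached to $(H,\ell_H)$.

First let $H$ run over the children of dimension $j+1$, which are the vertices of $Z$ where $\ell>0$.
A face $K\supsetneq H$ is upper for $\ell_H$ exactly when $H$ minimizes $\ell$ on the corresponding face of $Z$.
It is lower for $\ell_H$ exactly when $H$ maximizes $\ell$ there.
By genericity, $\ell$ is not constant on any edge of $Z$ through $H$.

A chain counted by $U$ starts either with some $H$, or with a larger face whose unique lowest vertex is some $H$.
Moreover, the highest vertex of a face is one of the $H$ if and only if this face is upper or middle.
These two facts give
\[
U=\sum_H\bigl(\bb(U_H+L_H+M_H)+\ee\,U_H\bigr)
\qquad\text{and}\qquad
\sum_HL_H=\sum_HU_H+N.
\]
Hence $U=\sum_H\Phi(H,\ell_H)+\bb N$.
Since $\cc\bb+\bb\ee=\dd$, we obtain
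\[
\Phi(G,\ell)=\cc\sum_H\Phi(H,\ell_H)+\dd\,N.
\]

Now let $H$ run over the children of dimension $j+2$.
We must show that $N=\sum_H\Phi(H,\ell_H)$.
If $j=n-2$, both sides are $1$ when $Q$ is middle and $0$ otherwise.
Assume $j\leq n-3$.
The middle faces correspond to the nonempty faces of $R=Z\cap\{\ell=0\}$, and the $H$ correspond to its vertices.

Let $K\supsetneq H$.
Any vector in the cone of $K$ can be moved into $\{\ell=0\}$ by adding a vector of the cone of $H$, and this does not change the value of $\ell_H$.
Thus $K$ is upper (resp.\ lower) for $\ell_H$ exactly when $H$ minimizes (resp.\ maximizes) $m$ on the corresponding face of $R$.
Each face of $R$ has a unique minimum and a unique maximum, so
\[
N=\sum_H\bigl(\bb(U_H+L_H+M_H)+\ee\,U_H\bigr)
\qquad\text{and}\qquad
\sum_HL_H=\sum_HU_H.
\]
This proves \eqref{eq:sweep}.
The last statement follows by decreasing induction on $j$.
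\end{proof}

\subsection{Combinatorial description of flags in a subdivision}

Let $B$ be any polytope, and let $\Sigma=\Sigma_\eta$ be a subdivision of $B$.
The face lattice of $E(\eta)$ depends only on $\Sigma$, and we denote it by $\Lat(\Sigma)$.
If $\Sigma$ refines $\Sigma'$, taking carriers defines an order-preserving map $\pi\colon\Lat(\Sigma)\to\Lat(\Sigma')$.
By convention it fixes the empty face, the top faces and the vertical faces, and all of these are full.

A \emph{position} of $\Sigma$ is a convex function $\theta$ that is affine on every cell of $\Sigma$.
For instance, $0$ is a position of every subdivision.
For $H\in\Lat(\Sigma)$ we define a polytope $H^\theta\subseteq E(\theta)$.
If $H$ is a bottom face, it is the graph of $\theta$ over the cell of $H$.
Otherwise it is the corresponding empty, top or vertical face of $E(\theta)$.
The polytope $H^\theta$ has the dimension of $H$, and it varies continuously with $\theta$.

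We say that $\ell$ is \emph{admissible at $G$ in position $\theta$} if it vanishes on $G^\theta$ but does not vanish identically on $H^\theta$ for any $H$ covering $G$.

Let $\theta'$ be another position and let $\varepsilon>0$ tend to $0$.
Since the dimension of $G^{\theta+\varepsilon\theta'}$ is constant, every affine function vanishing on $G^\theta$ is a limit of affine functions vanishing on $G^{\theta+\varepsilon\theta'}$.
We call these its \emph{perturbations}.

We first take $\theta'=\eta$.
Then the $H^{\theta+\varepsilon\eta}$ are the faces of the polytope $E(\theta+\varepsilon\eta)$.
If $\ell$ is admissible at $G$, its perturbations are admissible in this polytope for small $\varepsilon$.
Passing to the limit, we see that $\ell$ has a constant sign on $H^\theta$ for each $H$ covering $G$, and that this is the sign of the perturbations.
These signs define the children of $(G,\ell)$ and a polynomial $\Phi_\Sigma(G,\ell)$.
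By Lemma~\ref{lem:sweep},
\begin{equation}\label{eq:positive}
\Phi_\Sigma(G,\ell)\geq0.
\end{equation}
The same limit describes the children, with $j=\dim G$.
A face $H\supset G$ of dimension $j+1$ is a child exactly when $\ell\geq0$ on $H^\theta$.
One of dimension $j+2$ is a child exactly when $\ell$ takes both signs on $H^\theta$.

For an arbitrary position $\theta'$, small perturbations of $\ell$ remain admissible and keep the same signs, by continuity.
They therefore give the same polynomial $\Phi_\Sigma(G,\ell)$.

\begin{lemma}\label{lem:flat}
Let $\theta$ be a position of $\Sigma$.
Let $G\in\Lat(\Sigma)$ be a proper face that is full in $\Sigma_\theta$, with carrier $\bar G\subset E(\theta)$, and let $\ell$ be admissible at $G$ in position $\theta$.
Choose generic affine functions $h$ and $m$ vanishing on $\bar G$, with $h$ positive on $E(\theta)\setminus\bar G$.
For each child $H$, let $\ell_H$ be the function in \eqref{eq:rule} that vanishes on $H^\theta$.

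Then $\ell_H$ is admissible at $H$ in position $\theta$, and \eqref{eq:sweep} holds for $\Phi_\Sigma$.
\end{lemma}

\begin{proof}
The polytopes $G^\theta$ and $\bar G$ have the same affine span.
If $H$ covers $G$, then $H^\theta$ is not contained in this span, so $h$ has positive sign on $H^\theta$.
It follows as before that the linear systems defining the $\ell_H$ are nonsingular.
The same genericity conditions as before make the $\ell_H$ admissible.

Now perturb $\ell$, $h$ and $m$ to the position $\theta+\varepsilon\eta$.
The perturbation of $h$ has positive sign on all the faces covering $G$, so it is positive on $E(\theta+\varepsilon\eta)$ outside $G$.
The functions produced by \eqref{eq:rule} converge to the $\ell_H$, because the limit systems are nonsingular.
They are therefore perturbations of the $\ell_H$, and they are admissible for small $\varepsilon$.
This is the only genericity used in Lemma~\ref{lem:sweep}, which we now apply to $E(\theta+\varepsilon\eta)$.
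\end{proof}

\begin{remark}\label{rem:samechoices}
Once $\ell$, $h$ and $m$ are fixed, the function $\ell_H$ depends only on the affine span of $H^\theta$.
It does not depend on the subdivision.
Moreover, $h$ and $m$ can be chosen generic for several subdivisions at once.
\end{remark}

\begin{lemma}\label{lem:children}
Suppose that $\Sigma$ refines $\Sigma'$, and let $\theta$ be a position of $\Sigma'$.
Let $G\in\Lat(\Sigma)$ be full in $\Sigma'$, and let $\ell$ be admissible at $G$ in position $\theta$.

Then $\ell$ is admissible at $\pi(G)$.
Furthermore, $\pi$ is a bijection from the children of $(G,\ell)$ that are full in $\Sigma'$ to the children of $(\pi(G),\ell)$.
\end{lemma}

\begin{proof}
The function $\ell$ vanishes on $\pi(G)^\theta$, which has the same span as $G^\theta$.
Let $j=\dim G$, and fix a face $K\supset\pi(G)$ of dimension $j+1$ or $j+2$ in $\Lat(\Sigma')$.
We examine the full faces $H\supset G$ such that $\pi(H)=K$.

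If $K$ is a top or a vertical face, there is exactly one such $H$, and $H^\theta=K^\theta$.

If $K$ is a bottom face, it is subdivided by the cells of $\Sigma$ that it contains.
The cones along $G$ of those containing $G$ then subdivide the cone of $K$ along $\pi(G)$.
When $\dim K=j+1$, this cone is a ray.
There is then exactly one $H$, and $\ell$ has the same nonzero sign on $H^\theta$ and on $K^\theta$.
When $\dim K=j+2$, it is a pointed planar cone cut into sectors, and $\ell$ vanishes on none of their bounding rays.
If $\ell$ takes both signs on $K^\theta$, it does so on exactly one sector.
Otherwise it does so on none.

The faces of dimension $j+1$ give the admissibility, and all cases together give the bijection.
\end{proof}

\subsection{Counting of flags}

We first compare two subdivisions.
The next statement is a local version, in our elementary setting, of the monotonicity of the $\cc\dd$-index under subdivision proved by Ehrenborg and Karu \cite{ehrenborg-karu}.

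\begin{lemma}\label{lem:monotone}
Under the assumptions of Lemma~\ref{lem:children}, we have
\[
\Phi_\Sigma(G,\ell)\geq\Phi_{\Sigma'}(\pi(G),\ell).
\]
\end{lemma}

\begin{proof}
We use decreasing induction on $\dim G$, for all positions at once.
If $G$ is the whole polytope, both sides are $1$.

Otherwise, write $\Sigma'=\Sigma_{\eta'}$.
Replacing $\theta$ by $\theta+\varepsilon\eta'$ and $\ell$ by a small perturbation changes neither side.
We may thus assume that $\Sigma_\theta=\Sigma'$.
Lemma~\ref{lem:flat} then applies to both sides, with the same $h$ and $m$.

By Lemma~\ref{lem:children} and Remark~\ref{rem:samechoices}, the right-hand side is the sum of $\tau(H)\,\Phi_{\Sigma'}(\pi(H),\ell_H)$ over the children $H$ of $(G,\ell)$ that are full in $\Sigma'$.
By induction, each of these terms is at most $\tau(H)\,\Phi_\Sigma(H,\ell_H)$.
The other children contribute nonnegative terms to the left-hand side, by \eqref{eq:positive}.
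\end{proof}

\begin{proposition}\label{prop:supermodular}
If $\varphi$ and $\gamma$ are independent convex functions on a polytope $B$, then
\[
\Psi(E(\varphi+\gamma))+\Psi(E(0))\geq\Psi(E(\varphi))+\Psi(E(\gamma)).
\]
\end{proposition}

\begin{proof}
We put the four subdivisions in position $0$.
For a face $H\in\Lat(\Sigma_{\varphi+\gamma})$ and a function $\ell$ admissible at $H$, we define
\[
\Delta(H,\ell)=\Phi_{\Sigma_{\varphi+\gamma}}(H,\ell)-\Phi^\varphi(H,\ell)-\Phi^\gamma(H,\ell)+\Phi^0(H,\ell).
\]
Here, for $\eta\in\{\varphi,\gamma,0\}$, we put $\Phi^\eta(H,\ell)=\Phi_{\Sigma_\eta}(\pi(H),\ell)$ if $H$ is full in $\Sigma_\eta$, and $\Phi^\eta(H,\ell)=0$ otherwise.
We prove that $\Delta(H,\ell)\geq0$ by decreasing induction on $\dim H$.
For the whole polytope, $\Delta=1-1-1+1=0$.
For any other face there are three cases.

\medskip
\underline{Case 1}: The face $H$ is full in neither $\Sigma_\varphi$ nor $\Sigma_\gamma$.
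Then it is not full in $\Sigma_0$.
Only the first term remains, and it is nonnegative by \eqref{eq:positive}.

\medskip
\underline{Case 2}: The face $H$ is full in exactly one of $\Sigma_\varphi$ and $\Sigma_\gamma$.
Again it is not full in $\Sigma_0$.
Two terms remain, and their difference is nonnegative by Lemma~\ref{lem:monotone}.

\medskip
\underline{Case 3}: The face $H$ is full in both $\Sigma_\varphi$ and $\Sigma_\gamma$.
By independence, it is full in $\Sigma_0$, and so are its carriers.
Lemma~\ref{lem:flat} applies to all four terms, with the same $h$ and $m$.
Lemma~\ref{lem:children} and Remark~\ref{rem:samechoices} then give
\[
\Delta(H,\ell)=\sum_{K\text{ child of }(H,\ell)}\tau(K)\,\Delta(K,\ell_K),
\]
which is nonnegative by induction.

\medskip
Finally, the empty face is full in every subdivision, so that
\[
\Delta(\emptyset,1)=\cc\,\bigl(\Psi(E(\varphi+\gamma))-\Psi(E(\varphi))-\Psi(E(\gamma))+\Psi(E(0))\bigr).
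\]
Removing the initial letter $\cc$ from every monomial gives the result.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We go from $\delta$ to $\delta'$ by changing one value at a time.
Each step preserves the dimension, as noted after Lemma~\ref{lem:neighbours}.
Each step weakly increases the $\cc\dd$-index, by Propositions~\ref{prop:independent}, \ref{prop:fourterms} and~\ref{prop:supermodular}.
The inequalities for flags and faces follow from Remark~\ref{rem:cdflags}.
The strict inequalities were proved in Theorem~\ref{thm:faces}.
\end{proof}

For a dominant weight of $\mathfrak{sl}_n$, the Gelfand--Tsetlin polytope and the Feigin--Fourier--Littelmann--Vinberg polytope are the marked order and marked chain polytopes of one marked poset \cite{abs}.
This gives the following consequence.

\begin{corollary}
For every dominant weight of $\mathfrak{sl}_n$, the $\cc\dd$-index of the Feigin--Fourier--Littelmann--Vinberg polytope is coefficientwise at least that of the Gelfand--Tsetlin polytope.
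The same inequality holds for all face numbers and all flag numbers.
\end{corollary}

\appendix

\section{Table}

The smallest poset for which the two polytopes differ is the five-element poset $X$ itself.
Its order polytope is the join of two squares.
Its chain polytope is a pyramid over $\{y\in\R_{\geq0}^4:\max(y_1,y_2)+\max(y_3,y_4)\leq1\}$.

The differences in dimensions $2$, $3$ and $4$ come from the first, second and third terms of Proposition~\ref{prop:count}, respectively.

\begin{table}[h!]
\centering
\begin{tabular}{c|ccccc}
 & $f_0$ & $f_1$ & $f_2$ & $f_3$ & $f_4$\\ \hline
$\Ord(X)$ & 8 & 24 & 34 & 24 & 8\\
$\Cha(X)$ & 8 & 24 & 35 & 26 & 9
\end{tabular}

\bigskip

\begin{tabular}{c|cccccccc}
 & $\cc^5$ & $\dd\cc^3$ & $\cc\dd\cc^2$ & $\cc^2\dd\cc$ & $\cc^3\dd$ & $\dd^2\cc$ & $\dd\cc\dd$ & $\cc\dd^2$\\ \hline
$\Ord(X)$ & 1 & 6 & 16 & 16 & 6 & 24 & 20 & 24\\
$\Cha(X)$ & 1 & 6 & 16 & 17 & 7 & 25 & 21 & 26
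\end{tabular}
\end{table}

\end{document}
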